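\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\numberwithin{equation}{section}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\cO{\mathcal{O}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cS{\mathcal{S}}
\def\cU{\mathcal{U}}
\def\XX{\mathcal{X}}
\def\mm{\mathfrak{m}}
\def\DD{\mathbb{D}}
\def\FF{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\GL{\mathrm{GL}}
\def\Hom{\mathrm{Hom}}
\def\gr{\mathrm{gr}\,}
\def\ad{\mathrm{ad}}
\def\ra{\rightarrow}

\title{The ramification of mod $p$ representations\\ of fundamental groups of $p$-adic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
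\maketitle

\section{Introduction}

Let $X_k$ be a smooth projective curve of genus $g\geq 2$ over an algebraically closed field of characteristic $p$, and let $q$ be a power of $p$. A representation of $\pi_1(X_k)$ in $\GL_d(\FF_q)$ amounts to a rank $d$ bundle identified with its pull-back by the $q$-Frobenius \cite{LS}. This led Laszlo and Pauly \cite{LP} to study the action of Frobenius on moduli of bundles. It is now known that the periodic bundles are dense \cite{DM}, and much is known about the degree of this action in rank $2$ (see \cite{Zh}, \cite{PP}).

One can also look at these representations from characteristic zero. If $X$ is a $p$-adic lift of $X_k$, then $\pi_1(X_k)$ is a quotient of the profinite surface group $\pi_1(X)$. The homomorphisms $\rho$ from $\pi_1(X)$ to a finite group $G$ are easy to list, and those which come from $X_k$ are those which are unramified along the special fibre. By Grothendieck's theorem this is no condition when $p\nmid |G|$. When $p$ divides $|G|$, one would like to know how ramified $\rho$ can be, and how ramified it usually is. The ramification is measured by the monodromy groups $I(s)$ of $\rho$ on a generic disc of radius $s<1$. They form the ramification filtration of the inertia group.

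\bigskip

If the $p$-Sylow subgroups of $G$ are cyclic, there is a precise theory of the reduction of $G$-covers \cite{Ray}, \cite{We}, \cite{Ob}, and in some families the covers with good reduction have been counted \cite{BW}. If the $p$-Sylow subgroup is normal, the existence of covers in characteristic $p$ is governed by Hasse--Witt invariants \cite{PS}. Neither case includes $\GL_d(\FF_q)$ for $d\geq3$. For arbitrary groups, Dwork and Robba \cite{DR} and L\"utkebohmert \cite{Lu} proved that an \'etale cover of the unit disc is trivial on a smaller disc, whose radius depends on the degree of the cover (see also \cite{Ram}). The degree is unbounded for representations of a given rank.

\bigskip

In this paper we show that the ramification is controlled by the Jennings filtration $P=P_1\supset P_2\supset\cdots$ of a $p$-Sylow subgroup $P$ of $G$. Put $r_0=1$ and
\begin{equation}\label{radii}
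r_n=p^{-v_n},\qquad v_n=j+\frac{n}{p^{j-1}(p-1)}\qquad\text{for }p^{j-1}\leq n\leq p^{j},\ j\geq1.
\end{equation}
We prove that {\em if $P_{n+1}=1$, every \'etale $G$-cover of the open unit disc is trivial on the open disc of radius $r_n$} (Theorem \ref{main}). In particular {\em every rank $d$ representation of the fundamental group of the disc over a finite field of characteristic $p$ is trivial on the open disc of radius $r_{d-1}$, and this radius is optimal for every $d$ and every coefficient field} (Corollary \ref{rank}). For fixed $p$, this radius is of order $1/d$. The proof replaces the cover by a bundle with Frobenius structure in characteristic $p$. It also identifies the leading term of the ramification at each radius $r_n$: this term is computed from the $p$-curvature of a connection which depends only on the Kummer classes of the cover (Proposition \ref{curvature}).

\bigskip

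We then show that for $G=\GL_d(\FF_q)$, and for a larger class of groups, the worst case is the usual one. {\em On the generic curve of genus $g$, all representations in $\GL_d(\FF_q)$, apart from a proportion exponentially small in $g$, have the same ramification filtration: for $r_n\leq s<r_{n-1}$ the group $I(s)$ is conjugate to the group of unipotent triangular matrices whose first $n-1$ superdiagonals vanish} (Theorem \ref{generic}). As a by-product, for every finite group $G$ of order divisible by $p$ we get a constant $\vartheta<1$ such that $|\Hom(\pi_1(X_k),G)|\leq(\vartheta|G|^2)^g$ for all curves $X_k$ (Theorem \ref{rare}). We do not determine the optimal radius for every $p$-group, nor the best $\vartheta$.

\bigskip

The passage to characteristic $p$ uses Fontaine's $(\varphi,\Gamma)$-modules, in the form given by tilting \cite{Sch}. Our normal form is in the spirit of \cite{CC} and of Abrashkin's nilpotent Artin--Schreier theory \cite{Ab}. The numbers $v_n$ resemble the bounds of Caruso and Liu \cite{CL} for torsion semi-stable Galois representations, although we make no assumption of that kind. The specialization inequality of section 5 is a relative of the convexity theorems of \cite{Lu}, \cite{Ram} and \cite{KX}. The idea of reading off the reduction of covers at the boundary of the moduli space appears in \cite{BW}, and the counting of covers handle by handle in \cite{DT}.

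\section{Review of covers of $p$-adic discs}

\subsection{Notation}

We denote by $\Omega$ a complete algebraically closed extension of $\QQ_p$, with $|p|=1/p$, ring of integers $\cO_\Omega$ and residue field $k$. We enlarge it when needed, and radii are taken in $|\Omega^\times|$. A {\em $G$-cover} is a finite \'etale $G$-torsor, not necessarily connected.

Let $\DD$ be the open unit disc with coordinate $z$, and $\DD(s)$ the closed disc $|z|\leq s$. Given a $G$-cover of $\DD$ and a point above $0$, we denote by $I(s)\subset G$ the monodromy group over $\DD(s)$.

For a finite $p$-group $P$ we denote by $J$ the augmentation ideal of $\Lambda=\FF_p[P]$. One has $J^{|P|}=0$. The Jennings subgroups \cite{Je} are the normal subgroups
$$P_n=P\cap(1+J^n).$$
The map $\sigma\mapsto\sigma-1$ embeds $P_n/P_{n+1}$ in $J^n/J^{n+1}$, and it is bijective for $n=1$. It takes commutators and $p$-th powers to commutators and $p$-th powers in $\gr\Lambda=\bigoplus J^n/J^{n+1}$. A homomorphism $P\ra P'$ maps $P_n$ to $P'_n$, and onto $P'_n$ if it is surjective.

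\subsection{Elementary covers}

We call a $G$-cover of $\DD$ {\em elementary} if its connected components are open discs. Let $v$ be a coordinate on the chosen component, vanishing at the chosen point. Let $I$ be the stabilizer of this component, and write $z=f(v)$.

For $\sigma\in I\setminus\{1\}$ the function $\sigma(v)-v$ has no zero, so it has constant absolute value $c_\sigma>0$. Put $c_1=0$. By Weierstrass preparation $|f(v)-f(v_0)|=\prod_\sigma|v-\sigma(v_0)|$. Hence the closed disc of radius $t$ around any point $v_0$ is mapped onto a disc of radius
\begin{equation}\label{profile}
s=\prod_{\sigma\in I}\max(t,c_\sigma),\qquad\text{and}\qquad I(s)=\{\sigma\in I : c_\sigma\leq t\}.
\end{equation}
So $I(s)$ is right continuous in $s$, and its order does not change when the centre of $\DD$ is moved. We define the {\em wildness} of the cover by
\begin{equation}\label{wild}
w=\int_0^{1/p}\Big(1-\frac1{|I(s)|}\Big)\frac{ds}{s}.
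\end{equation}
By \eqref{profile} we have $d\log s/d\log t=|I(s)|$, and $s/t=|f'(0)|$ for $t$ small. So, if $t$ corresponds to $s=1/p$,
\begin{equation}\label{wildder}
e^{-w}=p\,t\,|f'(0)|.
\end{equation}

\subsection{Generic discs}

By a {\em good affinoid} we mean an affinoid curve $X$ over $\Omega$ whose reduction is smooth and irreducible. Its supremum norm is multiplicative, and is called the Gauss point. The residue disc of a point $x$ is identified with $\DD$, with centre $x$. A point $x\in X(\Omega')$, where $\Omega'\supset\Omega$, is {\em generic} if it lies over the Gauss point.

\begin{lem}\label{gendisc}
Let $Y\ra X$ be a $G$-cover of a good affinoid and $x$ a generic point. Over the residue disc of $x$ the cover is elementary, and the stabilizer $I$ of a component is a $p$-group. This component is the restriction to a residue disc of an $I$-cover of a good affinoid. Up to conjugation the filtration $I(s)$ does not depend on $x$.
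\end{lem}

\begin{proof}
Since $\Omega$ is algebraically closed, the power-bounded functions on $Y$ define a finite formal model of the cover with reduced special fibre (\cite{BGR}, 6.4). After removing finitely many residue discs from $X$, this fibre is smooth. The preimage of a residue disc is then a union of residue discs.

Let $Y'$ be a component of $Y$, and $I$ the group of elements which preserve $Y'$ and act trivially on its reduction. After shrinking $X$ again, $Y'/I\ra X$ has \'etale reduction, so it is an isomorphism on each residue disc. The reduction of $Y'\ra Y'/I$ is purely inseparable of degree $|I|$. This proves the first assertions. Finally, two generic points become conjugate after an extension of $\Omega'$.
\end{proof}

\section{Frobenius matrices and the radius of triviality}

In sections 3.1 to 3.3 we fix a good affinoid $X$, a point $x\in X(\Omega)$, a finite $p$-group $P$, and a $P$-cover $Y\ra X$ with monodromy $\rho$. The discs $\DD(s)$ are centred at $x$. Let $\bar R$ be the coordinate ring of the reduction of $X$. After shrinking $X$ around $x$ we choose a function $T$ with $|T|=1$ everywhere, whose reduction $\tau$ defines an \'etale map to $\mathbb{G}_m$. The derivation $\theta=\tau\,d/d\tau$ of $\bar R$ satisfies $\theta^p=\theta$, and its kernel is $\bar R^p$.

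\subsection{Passing to characteristic $p$}

Let $X_j=X(T^{1/p^j})$. The limit $X_\infty$ of this tower is affinoid perfectoid, with an action of $\ZZ_p(1)$. Let $K$ be the tilt of $\Omega$, let $\mm$ be the maximal ideal of $\cO_K$, and choose a section $k\ra\cO_K$. Put
$$R^\circ=\bar R\,\widehat\otimes_k\,\cO_K,\qquad R=R^\circ\otimes_{\cO_K}K,$$
and let $X^\flat$ be the affinoid curve with ring $R$. An \'etale formal scheme over $\mathbb{G}_m$ is determined by its reduction. Hence the tilt of $X_\infty$ is the perfection of $X^\flat$, and $T=\tau^\sharp$.

A generator of $\ZZ_p(1)$ defines an element $\epsilon\in K$. It acts on $X^\flat$ by the automorphism $\gamma$ which is trivial on the reduction and sends $\tau$ to $\epsilon\tau$. We put $\mu=\epsilon-1$. Then $|\mu|=p^{-p/(p-1)}$, and by Taylor's formula
\begin{equation}\label{gamma}
\gamma(f)\equiv f+\mu\,\theta f\pmod{\mu^2R^\circ}\qquad\text{for } f\in R^\circ .
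\end{equation}

By \cite{Sch}, sections 6 and 7, tilting identifies the rational subsets of $X_\infty$ with those of $X^\flat$, and it identifies the finite \'etale covers of corresponding subsets. So $Y$ gives a $P$-cover $Y^\flat$ of $X^\flat$, together with an isomorphism $\gamma^*Y^\flat\cong Y^\flat$.

Lift $x$ to $X_\infty$ and let $x^\flat\in X^\flat(K)$ be the corresponding point. For $b<1$ let $\DD^\flat(b)$ be the closed disc of radius $b$ around $x^\flat$. Let $\kappa_T:\pi_1(\DD(s))\ra\ZZ_p(1)$ be the Kummer character of $T$.

\begin{lem}\label{discs}
Put $s=s(b)=\max_{i\geq0}p^{-i}b^{1/p^i}$. The monodromy group of $Y^\flat$ over $\DD^\flat(b)$ is $\rho(\ker\kappa_T)\subset I(s)$.
\end{lem}

\begin{proof}
Let $u_j$ be the quotient of $T^{1/p^j}$ by its value at the lift of $x$. Then $u_j-1$ is a coordinate on the residue disc of $X_j$ above $x$. The map $f\mapsto f^\sharp$ is additive modulo $p$. So, for $j$ large, the subset of $X_\infty$ corresponding to $\DD^\flat(b)$ is the preimage of the disc $B_j=\{|u_j-1|\leq b^{1/p^j}\}$.

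The $p$-th power is a finite map from $\{|u-1|\leq c\}$ onto $\{|u-1|\leq\max(c^p,c/p)\}$. Therefore $B_j$ is a connected component of the preimage of $\DD(s)$ in $X_j$, and the fundamental group of $\varprojlim B_j$ is $\ker\kappa_T$.
\end{proof}

The function $s(b)$ is an increasing bijection of $]0,1[$, and $s(|\mu|^n)=r_n$. This is the origin of the numbers \eqref{radii}. We will get rid of $\kappa_T$ by changing $T$.

\begin{lem}\label{two}
Let $T'$ be a second function like $T$, with reduction $\tau'$, such that the value of $\theta\tau'/\tau'$ at $x$ is not in $\FF_p$. Then $\ker\kappa_T$ and $\ker\kappa_{T'}$ generate $\pi_1(\DD(s))$.
\end{lem}

\begin{proof}
The image $H$ of $\kappa_T$ depends only on $s$, because $T/T(x)-1$ is a coordinate on the residue disc. If $(i,i')\not\equiv(0,0)$ modulo $p$, the same holds for $T^iT'^{i'}$. So $i\kappa_T+i'\kappa_{T'}$ has image $H$. Hence $(\kappa_T,\kappa_{T'})$ maps onto $H\times H$, and the lemma follows.
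\end{proof}

Such a $T'$ exists after shrinking $X$: add a general constant to $T$.

\subsection{A normal form for the Frobenius matrix}

Let $\varphi$ be the endomorphism of $\Lambda\otimes_{\FF_p}R$ given by the $p$-th power on $R$. We extend the group of $Y^\flat$ from $P$ to $1+J$, which does not change the monodromy groups. Since $X^\flat$ is affinoid, torsors under the unipotent algebraic group $1+J\otimes\cO$ are trivial. So by Lang's theorem $Y^\flat$ is the cover
$$\varphi(y)=\Phi\, y$$
for some $\Phi\in1+J\otimes R$. The isomorphism $\gamma^*Y^\flat\cong Y^\flat$ is given by an element $A\in1+J\otimes R$ with
\begin{equation}\label{commute}
\gamma(\Phi)\,A=\varphi(A)\,\Phi .
\end{equation}
The pair $(\Phi,A)$ is unique up to the substitutions $(\varphi(h)\Phi h^{-1},\gamma(h)Ah^{-1})$ with $h\in1+J\otimes R$.

Choose a complement $V_n$ of $J^{n+1}$ in $J^n$, with $V_0=\FF_p$, and a basis of $V_n$. For $y\in\Lambda\otimes R$ we denote by $y_n$ its component in $V_n\otimes R$, and by $|y_n|$ the largest norm of a coordinate of $y_n$. Then
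$$\cA=\{y : |y_n|\leq|\mu|^{-n}\text{ for all }n\}$$
is a subring. Reducing the elements $\mu^ny_n$ modulo $\mm$ gives a ring isomorphism $\cA/\mm\cA\cong\gr\Lambda\otimes\bar R$, which we write $y\mapsto\bar y$.

\begin{prop}\label{normal}
One can choose $(\Phi,A)$ with $\Phi\in\cA$ and $\varphi(A)\in1+\mu\cA$.
\end{prop}

\begin{proof}
We first choose representatives for Artin--Schreier classes. Filter $\bar R$ by the order of the poles at infinity, and choose a $k$-linear complement $W$ of $\bar R^p$ compatible with this filtration. Induction on the order gives $\bar R=k\oplus\bigoplus_{j\geq0}W^{p^j}$. The constants and the elements of norm $<1$ lie in $(\varphi-1)R$. So every element of $R$ is congruent modulo $(\varphi-1)R$ to an element of $W\otimes_kK$.

Suppose that $|\Phi_j|\leq|\mu|^{-j}$ and $|\varphi(A_j)|\leq|\mu|^{1-j}$ for $1\leq j<n$. Then $|A_j|\leq|\mu|^{1-j}$ as well. A substitution $h=1+h_n$ adds $\varphi(h_n)-h_n$ to $\Phi_n$, and does not change the lower components of $\Phi$ and $A$. So we may assume that the coordinates of $\Phi_n$ lie in $W\otimes K$.

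Let $\Phi'$ and $A'$ be the sums of the components of index $<n$. The $n$-th component of \eqref{commute} is
\begin{equation}\label{step}
\varphi(A_n)-A_n=(\gamma-1)\Phi_n+E_n,\qquad E=\gamma(\Phi')A'-\varphi(A')\Phi'.
\end{equation}
Both $A'$ and $\varphi(A')$ lie in $1+\mu\cA$, and $\gamma(\Phi')\in\Phi'+\mu\cA$ by \eqref{gamma}. Hence $E\in\mu\cA$, so $|E_n|\leq|\mu|^{1-n}$.

Suppose that a coordinate $f$ of $\Phi_n$ has $|f|>|\mu|^{-n}$. Let $\bar f\in W\setminus\{0\}$ be its leading term, that is, the reduction of $f/c$ for a constant with $|c|=|f|$. As $\theta\bar f\neq0$, the corresponding coordinate of the right side of \eqref{step} has norm $|\mu||f|>1$ and leading term $\theta\bar f$. The leading term of the left side is then a $p$-th power. So $\theta^2\bar f=0$, whence $\theta\bar f=\theta^p\bar f=0$, a contradiction.

Thus $|\Phi_n|\leq|\mu|^{-n}$, and \eqref{step} gives $|\varphi(A_n)|\leq|\mu|^{1-n}$.
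\end{proof}

\subsection{Restriction to small discs}

With $\Phi$ as in Proposition \ref{normal}, we put
$$\xi=\bar\Phi^{-1}\theta\bar\Phi=\sum_{n\geq1}\xi_n,\qquad\xi_n\in J^n/J^{n+1}\otimes\bar R .$$

\begin{prop}\label{restrict}
Let $n\geq1$.
\begin{enumerate}
\item If $s<r_n$, then $I(s)\subset P_{n+1}$.
\item For $s=r_n$, the group $\rho(\ker\kappa_T)$ is contained in $P_n$. Its image in $J^n/J^{n+1}$ is the smallest $\FF_p$-subspace $V$ such that $\xi_n(x)\in V\otimes k$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Phi^0=\Phi(x^\flat)$, and choose $h\in1+J\otimes K$ with $\varphi(h)=\Phi^0h$. Induction on $j$ gives $|h_j|^p\leq|\mu|^{-j}$. So $h\in1+\mm\cA$, and $\varphi(h)\in\Phi^0+\mm\cA$.

Let $c\in K$ with $|c|=b<1$. Define a coordinate $u$ on $\DD^\flat(b)$ by $\tau=\tau(x^\flat)(1+cu)$. Over this disc the cover has the Frobenius matrix
$$\Phi^*=\varphi(h)^{-1}\Phi h=1+\varphi(h)^{-1}(\Phi-\Phi^0)h .$$
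By Taylor's formula $|\Phi^*_j|\leq b|\mu|^{-j}$ for $j\geq1$, and the reduction of $c^{-1}\mu^j\Phi^*_j$ is $u\,\xi_j(x)$.

We now work modulo $J^{n+1}$ and assume $b\leq|\mu|^n$. Then $\Phi^*$ has integral coefficients. So it defines a finite \'etale cover of the formal affine line, whose monodromy can be read off from the reduction.

If $b<|\mu|^n$, the reduction of $\Phi^*$ is $1$. By Lemma \ref{discs}, $\rho(\ker\kappa_T)\subset P_{n+1}$ for $s<r_n$. The same holds for $T'$, and Lemma \ref{two} gives 1. If $c=\mu^n$, the reduction is the Artin--Schreier cover $\varphi(y)-y=u\,\xi_n(x)$. Its monodromy group is $V$, which gives 2.
\end{proof}

\subsection{The radius of triviality}

\begin{thm}\label{main}
Let $G$ be a finite group and $P$ a $p$-Sylow subgroup. If $P_{n+1}=1$, every $G$-cover of $\DD$ is trivial over the open disc $|z|<r_n$. For every $P$-cover of $\DD$ and every $m\geq0$ one has $I(s)\subset P_{m+1}$ when $s<r_m$.
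\end{thm}

\begin{proof}
The second assertion is the first one applied to $P/P_{m+1}$. For the first, we exhaust $\DD$ by closed discs and rescale. So it is enough to treat a $G$-cover $Y$ of the closed unit disc.

Let $s<r_n$. By Lemma \ref{gendisc} and Proposition \ref{restrict}, the cover is trivial over the disc of radius $s$ around a generic point. We conclude by Dwork's transfer argument. Let $f\in\cO(Y)$ and put $f_j=\frac1{j!}(d/dz)^jf\in\cO(Y)$. Cauchy's inequality gives $|f_j|s^j\leq\|f\|$ at the points above the Gauss point. By the maximum principle the same inequality holds at a point $y$ above $0$. So $f\mapsto\sum f_j(y)z^j$ defines a section of the cover over $|z|<s$.
\end{proof}

\section{The $p$-curvature and the optimality of the radii}

We keep the notation of section 3. Let $a\in J/J^2\otimes\bar R$ be the reduction of $A_1$, which has norm $\leq1$.

The element $a$ does not depend on the choice of a pair $(\Phi,A)$ as in Proposition \ref{normal}. Indeed, if $h$ relates two such pairs, then $|h_1|\leq|\mu|^{-1/p}$, so $|(\gamma-1)h_1|<1$. Hence $a$ depends only on the induced cover with group $P/P_2=J/J^2$. It is additive in the class of this cover and compatible with shrinking $X$.

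\begin{prop}\label{curvature}
Let $\psi=(\theta-a)^p-(\theta-a)\in\gr\Lambda\otimes\bar R$ be the $p$-curvature of the connection $\theta-a$. Then
\begin{equation}\label{xi}
\xi=-a+\psi+\psi^p+\psi^{p^2}+\cdots,
\end{equation}
the powers being taken in the algebra $\gr\Lambda\otimes\bar R$.
\end{prop}

\begin{proof}
Let $B$ be the class of $\mu^{-1}(\varphi(A)-1)$ in $\cA/\mm\cA$. Its coordinates are $p$-th powers, so $\theta B=0$. For $n\geq2$ we have $|A_n|\leq|\mu|^{(1-n)/p}<|\mu|^{1-n}$, so the class of $\mu^{-1}(A-1)$ is $a$. Subtracting $\Phi$ from both sides of \eqref{commute} and dividing by $\mu$, we get
\begin{equation}\label{gauge}
\theta\bar\Phi+\bar\Phi a=B\bar\Phi,\qquad\theta B=0 .
\end{equation}
Put $\Psi=\bar\Phi^{-1}B\bar\Phi$, so that $\xi=\Psi-a$. Equation \eqref{gauge} says that $\bar\Phi^{-1}(\theta-B)\bar\Phi=\theta-a$. The $p$-curvature of $\theta-B$ is $B-B^p$. Therefore $\psi=\Psi-\Psi^p$, and \eqref{xi} follows because $\Psi$ is nilpotent.
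\end{proof}

The passage from \eqref{gauge} to \eqref{xi} is valid with $\bar R$ replaced by any commutative $\FF_p$-algebra with a derivation satisfying $\theta^p=\theta$.

\begin{lem}\label{kummer}
Let $T$ be the coordinate on $\PP^1$, let $|\alpha|=1$, and let $X$ be the affinoid $|T|=|T-\alpha|=1$. There is a $\ZZ/p$-cover of $\PP^1\setminus\{0,\alpha,\infty\}$ whose restriction to $X$ has $a=\tau/(\tau-\bar\alpha)$.
\end{lem}

\begin{proof}
For any $\ZZ/p$-cover, the part of degree $1$ of \eqref{gauge} reads $a^p-a=\theta\bar\Phi_1=\xi_1$. So $a\,d\tau/\tau$ is fixed by the Cartier operator. It is therefore a logarithmic form, with poles at most at $0,\bar\alpha,\infty$. This means that $a=c\,\tau/(\tau-\bar\alpha)+c'$ with $c,c'\in\FF_p$.

Consider the cover obtained from a $p$-th root of $T'=T-\alpha$. It is non-trivial over a closed disc of radius $r_1$. By Lemma \ref{two}, at a general point it is still non-trivial on $\ker\kappa_T$. So $\xi_1\neq0$ by Proposition \ref{restrict}, and $c\neq0$.

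The cover obtained from a $p$-th root of $T$ is trivial on $X_\infty$, with a non-trivial action of $\gamma$. So it has $c=0$ and $c'\neq0$. A combination of the two covers has the required $a$.
\end{proof}

\begin{definition}
We say that a finite $p$-group $P$ is {\em of Engel type} if, for every $n\geq2$, the group $P_n/P_{n+1}$ is generated by the commutators $[\sigma,[\sigma,\ldots,[\sigma,\sigma']\ldots]]$ of length $n$ together with, when $n$ is a power of $p$, the powers $\sigma^n$. Here $\sigma$ and $\sigma'$ run over $P$.
\end{definition}

Abelian $p$-groups are of Engel type. So is the $p$-Sylow subgroup $U$ of $\GL_d(\FF_q)$ formed by the unipotent upper triangular matrices. Indeed, let $U^{(n)}$ be the subgroup where the first $n-1$ superdiagonals vanish. Clearly $U_n\subset U^{(n)}$. Take
$$\sigma'=1+\lambda E_{i,i+1},\qquad\sigma=1+E_{i+1,i+2}+\cdots+E_{i+n-1,i+n}.$$
Their commutator of length $n$ is $1\pm\lambda E_{i,i+n}$. It follows that $U_n=U^{(n)}$, and that these commutators generate $U_n/U_{n+1}$.

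\begin{thm}\label{sharp}
Let $P$ be of Engel type. There is a $P$-cover of the complement of a finite subset of $\PP^1$ whose monodromy groups around a generic point of the unit circle are
$$I(s)=P_n\qquad\text{for } r_n\leq s<r_{n-1},\ n\geq1 .$$
\end{thm}

\begin{proof}
Let $e_1,\ldots,e_N$ be a list of the elements of $J/J^2$ in which each occurs twice. The functions $f_i=\tau/(\tau-\bar\alpha_i)$ satisfy $\theta f_i=f_i-f_i^2$. We first regard the $f_i$ as indeterminates, with this derivation. For $a=\sum e_if_i$, formula \eqref{xi} defines polynomials
$$\xi_n\in J^n/J^{n+1}\otimes\FF_p[f_1,\ldots,f_N].$$
We claim that $\ell(\xi_n)\neq0$ for every linear form $\ell$ on $J^n/J^{n+1}$ which does not vanish on $P_n/P_{n+1}$. To see this, we compute $\xi$ in two quotients of the differential ring $\FF_p[f_1,\ldots,f_N]$. Let $e,e'\in J/J^2$.

First set one variable equal to $1$, a second one equal to $f$ with $f^2=0$, and the others equal to $0$, in such a way that $a=e+fe'$. Here $\theta f=f$. Equation \eqref{gauge} is solved by $B=e$ and $\bar\Phi=1-f\sum_{j\geq0}\ad(e)^je'$. Hence
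$$\xi_n=-f\,\ad(e)^{n-1}e' .$$

Next keep one variable $f$ and set the others equal to $0$, so that $a=ef$. We have $\theta^{p-1}f=f-f^p$, and Jacobson's formula gives $\psi=(e-e^p)f^p$. Hence
$$\xi_n=e^n(f^{pn}-f^n)\qquad\text{if $n$ is a power of $p$}.$$
Since $P$ is of Engel type, the two computations prove the claim.

Choose $\alpha_i\in\Omega$ of absolute value $1$, with distinct reductions, such that the finitely many polynomials $\ell(\xi_n)$ remain non-zero as functions of $\tau$. Let $\Pi$ be the fundamental group of $\PP^1\setminus\{0,\infty,\alpha_1,\ldots,\alpha_N\}$. By Lemma \ref{kummer} there is a homomorphism $\Pi\ra P/P_2$ with $a=\sum e_if_i$. Since $\Pi$ is free, it lifts to $P$.

At a generic point none of the $\ell(\xi_n)$ vanishes. By Proposition \ref{restrict}, $I(r_n)\subset P_n$ maps onto $P_n/P_{n+1}$. As $I(r_n)$ contains $I(r_{n+1})$, descending induction gives $I(r_n)=P_n$. Finally $I(s)\subset P_n$ for $s<r_{n-1}$.
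\end{proof}

\begin{cor}\label{rank}
Every representation $\pi_1(\DD)\ra\GL_d(\FF_q)$ is trivial on the open disc $|z|<r_{d-1}$. For every $d\geq2$ and every power $q$ of $p$, there is such a representation, over a suitable $\Omega$, which is not trivial on $\DD(r_{d-1})$.
\end{cor}

\begin{proof}
We have $U_d=1$ and $U_{d-1}\neq1$. Apply Theorems \ref{main} and \ref{sharp}.
\end{proof}

\begin{rem}
Theorem \ref{sharp} does not hold for all $p$-groups. By \eqref{xi}, $\xi_p$ is a difference of two $p$-th powers of elements of degree $1$. Let $p\geq3$, and let $P$ be the quotient of a free group of large rank $N$ by its $(p+1)$-th Jennings subgroup. The coefficients of such $p$-th powers span a space of dimension at most $\binom{N+p-1}{p}$, while $P_p$ has dimension about $N^p/p$. By Proposition \ref{restrict} and Lemma \ref{two}, $I(r_p)\neq P_p$ for every $P$-cover of a good affinoid.
\end{rem}

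\section{A specialization inequality}

We now show that wildness found on a degenerate curve forces wildness on the generic curve.

\subsection{Wildness as a limit of determinants}

Let $Y$ be a finite disjoint union of copies of an elementary cover of wildness $w$, restricted to $\DD(1/p)$. Let $\nu$ be its degree and put $\zeta=z/p$. Let $e_1,\ldots,e_\nu$ be a basis of $\cO(Y)$ over $\Omega\langle\zeta\rangle$, with discriminant $u\in\Omega\langle\zeta\rangle^\times$. For $N\geq1$ we consider the function on $Y^{\nu N}$
$$\Delta_N(y_1,\ldots,y_{\nu N})=\det\big((e_i\zeta^j)(y_l)\big),$$
whose rows are indexed by the pairs $(i,j)$ with $0\leq j<N$.

\begin{lem}\label{determinant}
There is a constant $C$ such that, for all $N$,
$$e^{\nu Nw}\leq|u(0)|^{-N}\sup|\Delta_N|^2\leq Ce^{\nu Nw}.$$
\end{lem}

\begin{proof}
Each component of $Y$ is a closed disc. Let $v$ be a coordinate on it with $\|v\|=1$, and let $m$ be its degree. By Weierstrass division, $1,v,\ldots,v^{m-1}$ is an orthonormal basis of its ring over $\Omega\langle\zeta\rangle$. By \eqref{wildder} the discriminant of this basis has absolute value $|d\zeta/dv|^m=e^{-mw}$.

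These bases identify $\cO(Y)$ isometrically with $\Omega\langle\zeta\rangle^\nu$. Let $M\in\GL_\nu(\Omega\langle\zeta\rangle)$ be the matrix of the $e_i$. The unit $\det M$ has constant absolute value, and
$$|\det M|^2=|u(0)|\,e^{\nu w}.$$

For $n$ functions on $Y$, the supremum on $Y^n$ of the determinant of their values equals the norm of their exterior product. Indeed, we may take the functions orthonormal, and then their reductions are linearly independent functions on a union of affine lines. So $\sup|\Delta_N|$ is the largest absolute value of a maximal minor of $M$, viewed as an $\Omega$-linear map on vectors of polynomials of degree $<N$. Reducing modulo $\zeta^N$ gives the minor $\det M(0)^N$. This proves the lower bound.

For the upper bound we replace $M$ by a close approximation with polynomial entries, of degree $\leq b$ say. This composes $M$ with an isometry. The non-zero minors are then minors of the automorphism which $M$ induces modulo $\zeta^{N+b}$. By Jacobi's formula each of them is, up to sign, the product of $\det M(0)^{N+b}$ and a minor of size $\nu b$ of the inverse. Its absolute value is therefore at most $|\det M|^{N+b}\|M^{-1}\|^{\nu b}$.
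\end{proof}

\subsection{Generic curves and stable curves}

By a {\em generic curve} of genus $g\geq2$ we mean the generic fibre $X$ of a smooth projective curve over $\cO_\Omega$ whose special fibre lies over the generic point of $\mathcal M_g\otimes\FF_p$. Since $\mathcal M_g\otimes\FF_p$ is irreducible, two generic curves become isomorphic over a common valued extension of their base fields. By Lemma \ref{gendisc}, each $\rho\in\Hom(\pi_1(X),G)$ has a ramification filtration $I(s)$ and a wildness $w(\rho)$, computed at a generic point.

Let $\XX_0$ be a stable curve of genus $g$ over $\cO_\Omega$. Its generic fibre $X_0$ may be singular. We recall the description of limits of covers in characteristic zero (see \cite{ACV}). A smoothing of $X_0$ corresponds to a closed surface, with fundamental group $\Pi_g$, cut into pieces along one simple closed curve for each node. The pieces correspond to the components of the smooth locus of $X_0$.

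Each $\rho\in\Hom(\Pi_g,G)$ defines a cover of the smooth fibre, whose limit is an admissible cover of $X_0$. Over the smooth locus of $X_0$ this limit is the $G$-cover $Y_\rho$ given by restricting $\rho$ to the pieces. The family $(Y_\rho)$ does not depend on the smoothing, up to a permutation of the indices.

\begin{prop}\label{special}
Let $\Sigma\subset\Hom(\Pi_g,G)$. For each $\rho\in\Sigma$ let $x_\rho\in\XX_0(\cO_{\Omega'})$ be a point reducing to the generic point of some component of the special fibre. Let $X$ be a generic curve of genus $g$. Then there is a subset $\Sigma'\subset\Hom(\pi_1(X),G)$ with $|\Sigma'|=|\Sigma|$ and
$$\sum_{\rho\in\Sigma}w(Y_\rho,x_\rho)\ \leq\ \sum_{\rho\in\Sigma'}w(\rho),$$
where $w(Y_\rho,x_\rho)$ is the wildness of $Y_\rho$ on the residue disc of $x_\rho$.
\end{prop}

\begin{proof}
We proceed in three steps.

1. {\em The family of covers.} The classifying map of $\XX_0$ lifts to a point $s_0$ of an affine scheme $S$, \'etale over $\overline{\mathcal M}_g\otimes\ZZ_p$. We may assume that $S$ and $S\otimes\FF_p$ are integral. Let $\XX\ra S$ be the universal curve.

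In characteristic zero the stack of admissible $G$-covers is proper and quasi-finite over $\overline{\mathcal M}_g$ \cite{ACV}, and it has a finite cover by a scheme (\cite{LM}, 16.6). So there are an integral scheme $\tilde S$, finite and surjective over $S\otimes\QQ_p$, and admissible covers $\mathcal Y_\rho$ of $\XX_{\tilde S}$ indexed by $\Hom(\Pi_g,G)$, which at the geometric generic point are the covers defined by all the homomorphisms from the fundamental group to $G$. The same then holds at every geometric point where the curve is smooth.

Choose $t_0\in\tilde S(\Omega)$ above $s_0$. A general arc through $t_0$ is a smoothing of $X_0$. So, after permuting the indices, $\mathcal Y_\rho$ restricts to $Y_\rho$ at $t_0$.

2. {\em Global bases.} For $\rho\in\Sigma$ choose an affine open subset $U_\rho$ of the smooth locus of $\XX\ra S$ containing $x_\rho$, with an \'etale map $z:U_\rho\ra\mathbb A^1_S$. Over $U_\rho\times_S\tilde S$ the cover $\mathcal Y_\rho$ is the spectrum of a finite \'etale algebra $E$.

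Since $E\otimes E\cong E^{|G|}$, the class $\eta=[E]-|G|$ in $K_0$ satisfies $\eta^2=-|G|\eta$. It has rank zero, so it is nilpotent, and hence it is a torsion element. By Bass's cancellation theorem \cite{Ba}, $E^{m}$ is a free module for some $m\geq1$, which we take independent of $\rho$.

Let $\mathcal Y'_\rho$ be the disjoint union of $m$ copies of this cover. It has degree $\nu=m|G|$. We fix a basis of its algebra. The discriminant $u_\rho$ of this basis is an invertible function on $U_\rho\times_S\tilde S$.

3. {\em The maximum principle.} Let $\cS$ and $\cU_\rho$ be the affinoid generic fibres of the $p$-adic completions of $S$ and $U_\rho$. Given $x\in\cU_\rho$ and $|\zeta|\leq1$, there is a unique point of the same fibre and the same residue disc with coordinate $z(x)+p\zeta$. It depends analytically on $(x,\zeta)$.

Fix $N$. Let $\cB$ be the product of the fibre product of the $\cU_\rho$ over $\cS$ with a closed unit polydisc, whose coordinates are $\zeta_{\rho,l}$ for $\rho\in\Sigma$ and $1\leq l\leq\nu N$. It is a smooth affinoid. Its reduction is integral, because it is smooth over $S\otimes\FF_p$ with geometrically irreducible generic fibre. So the supremum norm of $\cB$ is given by a single Gauss point.

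Let $\mathcal W\ra\cB$ be the finite cover which parametrizes a point $t\in\tilde S$ and, for each $(\rho,l)$, a point $y_{\rho,l}$ of $\mathcal Y'_{\rho,t}$ above the point determined by $\zeta_{\rho,l}$. It is \'etale over $\cB\times_S\tilde S$, so its ring is torsion-free over that of $\cB$. Every function on $\mathcal W$ attains its maximum above the Gauss point. Indeed, it is annihilated by its characteristic polynomial, whose coefficients are functions on $\cB$. We apply this to
$$F_N=\prod_{\rho\in\Sigma}u_\rho^{-N}\,\Delta_N(y_{\rho,1},\ldots,y_{\rho,\nu N})^2,$$
where $u_\rho$ is evaluated at $t$ and at the centre of the disc.

Take $t=t_0$ and the centres $x_\rho$. Lemma \ref{determinant} gives
$$\log\sup|F_N|\geq\nu N\sum_{\rho\in\Sigma}w(Y_\rho,x_\rho).$$
Above the Gauss point of $\cB$, the curve $\XX_t$ is generic and the centres are generic points on it. The images of such points in $\cU_\rho\times_S\tilde S$ lie above the Gauss point of $\cU_\rho$, so they belong to a finite set independent of $N$. Lemma \ref{determinant} therefore gives
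$$\log\sup|F_N|\leq C'+\nu N\max_{\Sigma'}\sum_{\rho\in\Sigma'}w(\rho),$$
with $C'$ independent of $N$. We divide by $\nu N$ and let $N$ tend to infinity.
\end{proof}

\section{Generic curves of large genus}

Let $G$ be a finite group with a $p$-Sylow subgroup $P\neq1$. We put
$$h=|P|^3+2,\qquad\vartheta=(1-|G|^{-2h})^{1/h}<1 .$$
Let $w_P$ be the supremum of the wildness of all elementary $P$-covers of $\DD$, over all $\Omega$. The cover $z=(1+v)^p-1$ shows that $w_P>0$. By Lemma \ref{gendisc} and Sylow's theorem, $w(\rho)\leq w_P$ for every $G$-cover of a generic curve.

\begin{lem}\label{attained}
The generic curve of genus $h$ has a $P$-cover of wildness $w_P$.
\end{lem}

\begin{proof}
This curve has only finitely many $P$-covers. So it suffices, given an elementary $P$-cover $Y$ of $\DD$ and $c<1$, to find one of them with wildness at least $w(Y)+\log c$.

1. {\em The restriction of $Y$ to $\DD(c)$ comes from a branched $P$-cover $Z$ of $\PP^1$.} Let $L$ be the field of meromorphic functions on $\DD(c)$. We show by induction on $|P|$ that every homomorphism from the absolute Galois group of $L$ to $P$ comes from that of $\Omega(z)$. Suppose this is known modulo a central subgroup $\ZZ/p$. By Tsen's theorem the resulting homomorphism lifts to $P$. Over $L$, the lift differs from the given homomorphism by a Kummer class. It remains to note that $\Omega(z)^\times\ra L^\times/L^{\times p}$ is surjective, by Weierstrass preparation and the approximation of units by polynomials.

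Rescale so that $\DD(c)$ becomes the closed unit disc, and let $x$ be a generic point of it. By \eqref{profile} the orders of the monodromy groups do not depend on the centre. So $w(Z,x)\geq w(Y)+\log c$.

2. {\em We may assume that $Z$ has at most $|P|^3$ branch points in $\mathbb A^1$.} Let $\alpha_1,\ldots,\alpha_N$ be these branch points. The fundamental group $\Pi$ of their complement is free on inertia generators $\delta_1,\ldots,\delta_N$. Let $\rho:\Pi\ra P$ be the monodromy of $Z$. For $\varepsilon\in\{0,1\}^N$ define $\rho_\varepsilon:\Pi\ra P$ by
$$\rho_\varepsilon(\delta_i)=1+\varepsilon_i(\rho(\delta_i)-1).$$
Every $\delta\in\Pi$ has the same images under these finitely many homomorphisms as some positive word in the $\delta_i$. Since $J^{|P|}=0$, the map $\varepsilon\mapsto\rho_\varepsilon(\delta)\in\Lambda$ is a polynomial of degree $<|P|$.

Let $I(s)$ be the filtration of $Z$ at $x$. For $\sigma\in I(1/p)\setminus\{1\}$ let $s_\sigma$ be the least radius with $\sigma\in I(s_\sigma)$. Choose a preimage $\beta_\sigma\in\Pi$ of $\sigma$ which comes from the disc of radius $s_\sigma$ around $x$. Put $\beta_1=1$. For each pair $\sigma\neq\sigma'$ choose a linear form $\ell_{\sigma\sigma'}$ on $\Lambda$ which is non-zero at $\sigma-\sigma'$. The function
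$$\varepsilon\mapsto\prod_{\sigma\neq\sigma'}\ell_{\sigma\sigma'}\big(\rho_\varepsilon(\beta_\sigma)-\rho_\varepsilon(\beta_{\sigma'})\big)$$
is a polynomial of degree $<|P|^3$, and it is non-zero at $(1,\ldots,1)$.

Write it with square-free monomials, and let $\varepsilon$ be the indicator function of a minimal monomial which occurs. The function is non-zero at $\varepsilon$, so the $\rho_\varepsilon(\beta_\sigma)$ are distinct. Hence for $s\leq1/p$ the monodromy group of $\rho_\varepsilon$ on the disc of radius $s$ has order at least $|I(s)|$. The cover defined by $\rho_\varepsilon$ is defined over $\Omega$, so $x$ is still generic for it. It has at most $|P|^3$ branch points in $\mathbb A^1$, and its wildness is at least $w(Z,x)$.

3. Mark $h+1$ points of $\PP^1$, including the branch points and $0,1,\infty$. The point $x$ reduces to the generic point of a component of the stable model of this pointed line. Gluing two copies of the model along the marked points gives a stable curve $\XX_0$ of genus $h$. The corresponding surface is a double, so it retracts onto its first half. Thus $Z$ is the restriction of some $Y_\rho$ with $\rho\in\Hom(\Pi_h,P)$. We conclude by Proposition \ref{special} with $\Sigma=\{\rho\}$.
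\end{proof}

\begin{prop}\label{count}
Let $X$ be a generic curve of genus $g\geq3h$. The number of homomorphisms $\rho:\pi_1(X)\ra G$ with $w(\rho)<w_P$ is at most $\vartheta^{g-h}|G|^{2g}$.
\end{prop}

\begin{proof}
Put $m=\lfloor g/h\rfloor$. Form a stable curve $\XX_0$ over $\cO_\Omega$ by attaching $m$ copies of the smooth model of the generic curve of genus $h$, each at one point, to a smooth curve of genus $g-mh$. The piece corresponding to the $i$-th copy has a free fundamental group of rank $2h$. Lemma \ref{attained} gives a homomorphism $\rho_i$ from this group to $G$ of wildness $w_P$.

Let $\Sigma$ be the set of $\rho\in\Hom(\Pi_g,G)$ which restrict to $\rho_i$ for at least one $i$. The group $\Pi_g$ is generated by these $m$ free groups and $2(g-mh)$ further elements. So the complement of $\Sigma$ has at most
$$|G|^{2g}(1-|G|^{-2h})^m\leq\vartheta^{g-h}|G|^{2g}$$
elements.

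For $\rho\in\Sigma$ take $x_\rho$ generic on a copy where $\rho$ restricts to $\rho_i$. Proposition \ref{special} gives a set $\Sigma'$ with $|\Sigma'|=|\Sigma|$ and $\sum_{\Sigma'}w(\rho)\geq|\Sigma'|\,w_P$. No term exceeds $w_P$, so all of them are equal to $w_P$.
\end{proof}

By Frobenius' character formula $|\Hom(\pi_1(X),G)|\geq|G|^{2g-1}$. So the exceptions in Proposition \ref{count} form a proportion at most $|G|\vartheta^{g-h}$.

\begin{thm}\label{generic}
Assume that $P$ is of Engel type, for instance that $G=\GL_d(\FF_q)$ or that $P$ is abelian. Let $X$ be a generic curve of genus $g\geq3h$. Apart from a proportion at most $|G|\vartheta^{g-h}$, the homomorphisms $\pi_1(X)\ra G$ have, up to conjugation, the ramification filtration
$$I(s)=P_n\qquad\text{for } r_n\leq s<r_{n-1},\ n\geq1 .$$
\end{thm}

\begin{proof}
By Theorem \ref{main}, an elementary $P$-cover has $I(s)\subset P_n$ for $r_n\leq s<r_{n-1}$. By Theorem \ref{sharp} equality can hold for all $s$. So by \eqref{wild} and right continuity, $w=w_P$ if and only if equality holds for all $s<1/p$. Since $r_1<1/p$, it then holds for all $s<1$. Apply Proposition \ref{count}.
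\end{proof}

We end with the consequences in characteristic $p$. They need no hypothesis on the structure of $P$.

\begin{thm}\label{rare}
Let $G$ be a finite group of order divisible by $p$. For every smooth projective curve $X_k$ of genus $g\geq2$ over an algebraically closed field of characteristic $p$,
$$|\Hom(\pi_1(X_k),G)|\leq(\vartheta|G|^2)^g .$$
\end{thm}

\begin{proof}
Let $N_g$ be the left side for the geometric generic curve of genus $g$ in characteristic $p$. Specialization maps of fundamental groups are surjective \cite{SGA}, so it suffices to bound $N_g$.

The homomorphisms counted by $N_g$ give distinct homomorphisms on the generic $p$-adic curve. The corresponding covers are trivial on residue discs, so they have $w=0<w_P$. By Proposition \ref{count}, $N_g\leq\vartheta^{g-h}|G|^{2g}$ for $g\geq3h$.

The generic curve of genus $jg$ specializes to a chain of $j$ generic curves of genus $g$, whose fundamental group is the free product of theirs. So $N_g^{\,j}\leq N_{jg}\leq\vartheta^{jg-h}|G|^{2jg}$ for $j$ large. We take $j$-th roots and let $j$ tend to infinity.
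\end{proof}

\begin{cor}
Let $G$ be a non-abelian finite simple group of order divisible by $p$. For all large $g$, some power $G^m$ is a quotient of $\Pi_g$, but is not a quotient of the fundamental group of any smooth projective curve of genus $g$ in characteristic $p$.
\end{cor}

\begin{proof}
Take $m=\lfloor(\vartheta|G|^2)^g\rfloor+1$. Theorem \ref{rare} excludes $G^m$ in characteristic $p$. For $g$ large, $\Pi_g$ has at least $|G|^{2g-1}/2$ surjections onto $G$, hence at least $m$ normal subgroups with quotient $G$. The quotient by the intersection of $m$ of them is $G^m$.
\end{proof}

\section{Open questions}

\begin{enumerate}
\item What is the optimal radius of triviality for a $p$-group which is not of Engel type? Formula \eqref{xi} describes what happens at the radii $r_n$, but not between them.

\item What is the limit of $N_g^{1/g}$? It is $|G|^2$ if $p\nmid|G|$ and $|G|$ if $G$ is a $p$-group. Our constant $\vartheta$ is certainly far from the best one.

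\item Is there an analogue of Theorem \ref{generic} when $g$ and $d$ are fixed and $q$ tends to infinity?
\end{enumerate}

\end{document}
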